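\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\title{Deterministic counting of independent sets\\ in the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha_c$ be the density above which it is NP-hard to approximately count the independent sets of a given size in $n$-vertex graphs of maximum degree $\Delta$. Jain, Perkins, Sah, and Sawhney gave a deterministic approximation scheme for sizes $k\le(1-\delta)\alpha_cn$, with $\delta>0$ fixed. We give a deterministic quasi-polynomial time approximation scheme for all $k\le\alpha_cn+cn^{2/3}$, and we show that the exponent $2/3$ is optimal under a standard complexity assumption.

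The main step is a deterministic quasi-polynomial time approximation scheme for the hard-core partition function at, and slightly above, the uniqueness threshold. At the threshold only a sub-exponential deterministic algorithm was known. The algorithm simulates stochastic localization using bounded independence, and its analysis rests on estimates for self-avoiding walks.
\end{abstract}

\maketitle

\section{Introduction}

Independent sets in bounded degree graphs give the best understood example of a sharp threshold in approximate counting. Let $i_k(G)$ be the number of independent sets of size $k$ in an $n$-vertex graph $G$, and let $Z_G(\lam)=\sum_ki_k(G)\lam^k$. The hard-core model at fugacity $\lam$ selects an independent set $I$ with probability $\lam^{|I|}/Z_G(\lam)$. For maximum degree $\Delta\ge3$, the thresholds are
\[
\lam_c=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},\qquad \alpha_c=\frac{\lam_c}{1+(\Delta+1)\lam_c}.
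\]
Weitz \cite{Wei} gave a deterministic fully polynomial-time approximation scheme (FPTAS) for $Z_G(\lam)$ when $\lam\le(1-\delta)\lam_c$. For fixed $\lam>\lam_c$ there is no polynomial-time scheme, even a randomized one, unless $\mathrm{NP}=\mathrm{RP}$ \cite{Sly,SS,GSV}. Davies and Perkins \cite{DP} showed that $\alpha_c$ plays the same role for $i_k(G)$. Their algorithm is randomized. Jain, Perkins, Sah, and Sawhney \cite[Theorem~1.2]{JPSS} then obtained an FPTAS for $i_k(G)$ in the range $k\le(1-\delta)\alpha_cn$.

These deterministic algorithms need a fixed gap $\delta>0$, and the exponents in their running times tend to infinity as $\delta\to0$. Our first main result removes the gap and goes past the threshold. We call $X$ an $\eps$-relative approximation to $X'$ if $e^{-\eps}X'\le X\le e^\eps X'$.

\begin{theorem}\label{thm:size}
For each $\Delta\ge3$ there are $c>0$ and a deterministic algorithm with the following guarantee. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$, an integer
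\[
1\le k\le\alpha_cn+cn^{2/3},
\]
and $\eps\in(0,1/2)$, it returns an $\eps$-relative approximation to $i_k(G)$ in time $\exp(O_\Delta(\log^{31}(n/\eps)))$.
\end{theorem}

We deduce this from a result for the partition function. Chen, Chen, Yin, and Zhang \cite{CCYZ} proved that the Glauber dynamics mixes in polynomial time at $\lam_c$. Ju, Liu, and Yin \cite{JLY} gave polynomial-time randomized algorithms up to $(1+O(\sqrt{\log n/n}))\lam_c$, and proved hardness at $(1+n^{-1/2+\xi})\lam_c$. Much less is known without randomness. Yin and Zhang \cite{YZ} recently removed the dependence on $\Delta$ from Weitz's exponent, but they still need a fixed gap. To our knowledge, the best deterministic running time at $\lam_c$ is $\exp(O(n^a))$ for a constant $0<a<1$ \cite{CCYZ}.

\begin{theorem}\label{thm:Z}
For each $\Delta\ge3$ there is a deterministic algorithm with the following guarantee. Given an $n$-vertex graph $G$ of maximum degree at most $\Delta$, a fugacity
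\[
0<\lam\le\Big(1+\frac1{100\sqrt n}\Big)\lam_c,
\]
and $\eps\in(0,1/2)$, it returns an $\eps$-relative approximation to $Z_G(\lam)$ in time $\exp(O_\Delta(\log^{31}(n/\eps)))$.
\end{theorem}

We have not tried to optimize the power of the logarithm. The exponent $2/3$ in Theorem~\ref{thm:size} is best possible, by a short reduction from \cite{JLY}.

\begin{theorem}\label{thm:hard}
Fix $\Delta\ge3$ and $\xi>0$. Consider the problem of finding a $1/100$-relative approximation to $i_k(G)$ when $G$ has maximum degree at most $\Delta$ and $k\le\alpha_cn+n^{2/3+\xi}$. It has no randomized polynomial-time algorithm unless $\mathrm{NP}=\mathrm{RP}$. If it has a randomized quasi-polynomial time algorithm, then for every $\gamma>0$, SAT instances of length $s$ can be solved in randomized time $\exp(O(s^\gamma))$.
\end{theorem}

Our algorithms fall short of polynomial time. In particular, for fixed $\delta$ the algorithm of \cite{JPSS} is faster. We leave the following open.

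\begin{conjecture}
There is an FPTAS for $i_k(G)$ throughout the range of Theorem~\ref{thm:size}.
\end{conjecture}

\subsection{Localization with bounded independence}
Weitz's algorithm truncates a recursion on the tree of self-avoiding walks. At $\lam_c$, walks of length $\sqrt n$ matter, so truncation is too expensive. We use the tree only in the analysis.

The algorithm splits the vertices into $O(\log n)$ layers. Each layer is so sparse that its spins interact weakly once the earlier layers are fixed. To sum over the spins of a layer we run Eldan's stochastic localization \cite{Eld}; see \cite{CE,EMS} for its use in sampling. In this process, external fields on the layer diffuse until every spin is determined, and conditional probabilities evolve as martingales. We drive the diffusion with polylogarithmically-wise independent noise and enumerate all seeds.

Two properties of the tree recursion justify this. First, in suitable coordinates it essentially does not expand errors measured in $L^2$ along a random self-avoiding walk. It therefore suffices to approximate each node of the tree by a low-degree polynomial in the noise. (Yin and Zhang \cite{YZ} also measure errors in $L^2$ along a random walk, in a high-temperature regime.) Second, a complex perturbation of size $\eps$ worsens this bound only by a factor $1+O(\eps^2)$ per step. At a given node, $\eps^2$ is controlled by the largest probability that the walk goes on to visit one specified vertex of the layer. We prove that these probabilities have a polylogarithmic sum along the walk, and this yields the low-degree approximations.

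To pass from $Z_G$ to $i_k(G)$ we use Fourier inversion, following \cite{JPSS}. The exponent $2/3$ arises as follows. If $m$ vertices lie outside copies of $K_{\Delta+1}$, then the size $\alpha_cn+r$ calls for a fugacity at most $\lam_c+O(r/n)-\Omega(m/n)$. The worst case is $m\asymp r$, and then Theorem~\ref{thm:Z} requires $r/n\lesssim r^{-1/2}$.

\subsection{Outline}
Section~\ref{sec:prelim} sets up the tree recursion. Section~\ref{sec:walks} contains the estimates for self-avoiding walks and constructs the layers. In Section~\ref{sec:fool} we show that bounded independence suffices for a short run of the diffusion. We prove Theorems~\ref{thm:Z} and~\ref{thm:size} in Section~\ref{sec:alg}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}.

\subsection{Notation}
Graphs are simple and have maximum degree at most $\Delta$. We put
\[
d=\Delta-1,\qquad D=5\Delta d,\qquad\beta=1+\frac1{100\sqrt n}.
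\]
The constants $C,c>0$ and all implicit constants depend only on $\Delta$, unless stated otherwise. We assume that $n$ is large, since small graphs can be handled by enumeration. Paths are self-avoiding, $|P|$ is the number of edges of $P$, and the \emph{weight} of a walk with $j$ edges is $d^{-j}$. We write $Y=|I|$. Real parameters are rounded to the precision needed.

\section{Preliminaries}\label{sec:prelim}

We use the following known results. Part (b) is \cite[Lemma~3.5]{JPSS}.

\begin{theorem}[\cite{Wei,JPSS}]\label{thm:known}
\textup{(a)} There is an FPTAS for $Z_G(\lam)$ when $\lam\le\lam_c/2$, and for $i_k(G)$ when $k\le\alpha_cn/2$.

\textup{(b)} For $0<\lam\le8$ and $|t|\le\pi$ we have $|\E_\lam e^{itY}|\le\exp(-c\lam nt^2)$. In particular, $\var_\lam Y\ge c\lam n$.
\end{theorem}

Let $W\subseteq V(G)$ and $h\in\R^W$. Put $h_v=0$ for $v\notin W$, and give each vertex $v$ the fugacity $\lam e^{h_v}$. For an induced subgraph $H$ and $v\in V(H)$, let $p_{H,v}(h)$ be the probability that $v$ is occupied in the model on $H$. Let $F_{H,v}(h)$ be the probability that no neighbor of $v$ is occupied in the model on $H-v$. Set
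\[
\psi_{H,v}=\sqrt{p_{H,v}(1-p_{H,v})},\qquad R_{H,v}=\frac{p_{H,v}}{1-p_{H,v}}=\lam e^{h_v}F_{H,v}.
\]
If $v_1,v_2,\dots$ are the neighbors of $v$ in $H$, then $F_{H,v}=\prod_i(1+R_{H-v-v_1-\dots-v_{i-1},v_i})^{-1}$.

Unrolling this identity gives Weitz's tree. Its nodes, which we call \emph{gates}, are certain paths in $H$ starting at $v$, and the children of a gate extend it by one edge. The \emph{value} of a non-root gate $Q$ is $y_Q=\arsinh\sqrt R$, where $R$ is the ratio computed at $Q$. If $Q$ ends at $w$, then
\[
y_Q=\arsinh\Big(\sqrt\lam\,e^{h_w/2}\prod_{Q'\text{ child of }Q}\sech y_{Q'}\Big).
\]
At the root, $F_{H,v}=\prod_{Q'}\sech^2y_{Q'}$, and we let the value of the root be any one of $F_{H,v}$, $p_{H,v}$, $\psi_{H,v}$. A gate ending at $w\in W$ gets one extra child, an \emph{input} labelled $w$ with value $h_w$. The value of each gate $Q$ is now a function $f_Q$ of the values of its at most $\Delta+1$ children.

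Let $\beta_\lam=\lam/\lam_c$ if $\lam\ge\lam_c$, and $\beta_\lam=1-(1-\lam/\lam_c)/5$ otherwise. Define $\omega_Q=5\Delta$ if $Q$ is the root or ends in $W$, and $\omega_Q=\beta_\lam/d$ otherwise. For a descendant $a$ of $Q$, let $\omega(Q,a)$ be the product of $\omega_{Q'}$ over the gates $Q'$ from $Q$ (included) to $a$ (excluded). The coordinates above and the following contraction bound come from \cite{LLY,SSSY}.

\begin{lemma}\label{lem:gate}
Each $f_Q$ is real-analytic. At every real point, its partial derivatives of order $j\ge1$ are at most $C^jj!$ in absolute value, and $|\nabla f_Q|^2\le\omega_Q$. In particular,
\begin{equation}\label{eq:lip}
|f_Q(y)-f_Q(y')|^2\le\omega_Q\sum_i(y_i-y_i')^2.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\log\cosh z$, $\arsinh e^z$, $(1+e^{-z})^{-1}$ and $\sech z$ have bounded derivatives on $|\Im z|\le\pi/4$. So $f_Q$ extends holomorphically, with bounded gradient, to a tube of constant width around the real points, and Cauchy's estimates apply. The bound $5\Delta$ follows from the chain rule.

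In the remaining case put $t=d^{-1}\sum_i\tanh^2y_i$, $r=\lam_c(1-t)^d\le4$, and $\mu=\lam/\lam_c$. The ratio at $Q$ is $R=\lam\prod_i(1-\tanh^2y_i)\le\mu r$, so
\[
d|\nabla f_Q|^2=d^2t\,\frac R{1+R}\le\frac{d^2tr}{1+r}\cdot\frac{\mu(1+r)}{1+\mu r}.
\]
The second factor is at most $\beta_\lam$. The first is at most $1$, because $\lam_c(1-t)^d(d^2t-1)$ attains its maximum on $[0,1]$ at $t=1/d$, where it equals $1$.
\end{proof}

\section{Self-avoiding walks}\label{sec:walks}

In this section and the next, $G$ has at most $n$ vertices. Given a path $Q$ with at least one edge, let $\PP_Q$ be the law of the following walk. Start from $Q_0=Q$. Each extension of $Q_t$ to a path with one more edge becomes $Q_{t+1}$ with probability $1/d$, and with the remaining probability the walk dies. Equivalently, embed $G$ in a finite $\Delta$-regular graph, continue $Q$ by a non-backtracking random walk, and kill it when it leaves the edges of $G$ or repeats a vertex.

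Let $Q_0,\dots,Q_{\tau-1}$ be the paths produced, and let $X_t$ be the last vertex of $Q_t$. Functions of $Q_t$ or $X_t$ are zero for $t\ge\tau$. We use Khas'minskii's lemma: for $V\ge0$,
\begin{equation}\label{eq:khas}
\sup_Q\E_Q\sum_tV(Q_t)\le K\quad\Longrightarrow\quad\sup_Q\E_Q\exp\Big(\frac1{2K}\sum_tV(Q_t)\Big)\le2.
\end{equation}
Indeed, the Markov property bounds the $j$th moment of the sum by $j!K^j$.

\subsection{A birthday bound}
Birthday bounds for non-backtracking walks were recently proved by Dozier \cite{Doz} and by Bencs et al.\ \cite{BGJ}. We need a pointwise form.

\begin{lemma}\label{lem:birthday}
For any vertices $z,u$ we have $\sum_{P:z\to u}(|P|+1)d^{-|P|}\le9$, where the sum is over paths.
\end{lemma}

\begin{proof}
We may assume that $G$ is $\Delta$-regular and $z\ne u$. Fix $P=(P_0,\dots,P_\ell)$. An \emph{excursion} is a non-backtracking walk of positive length that starts and ends on $P$, has no interior vertex on $P$, and uses no edge of $P$. Non-backtracking random walk is doubly stochastic on directed edges, hence recurrent. So the excursions with a given first edge have total weight $1/d$, and there are at least $(d-1)(\ell+1)$ possible first edges. Call an excursion from $P_b$ to $P_a$ \emph{backward} if $a\le b$. By reversal, the backward excursions have total weight at least $(d-1)(\ell+1)/(2d)$.

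Let $x$ and $y$ be independent infinite non-backtracking random walks from $z$ and $u$. For a path $P$ and a backward excursion $E$ starting at $P_b$, consider the event that $x$ begins with $P_0,\dots,P_b$ followed by $E$, and $y$ begins with $P_\ell,\dots,P_b$. It has probability at least $(d/\Delta)^2d^{-|P|-|E|}$.

We claim that these events are disjoint. Suppose that those for $(P,E)$ and $(P',E')$ both occur, with $b\le b'$. Put $r=|P|-b$ and $r'=|P'|-b'$, so that $x_b=y_r$ and $x_{b'}=y_{r'}$. Assume $b<b'$. The vertices $x_0,\dots,x_{b'}$ are distinct and $E$ ends in $\{x_0,\dots,x_b\}$, so $x_{b'}$ is an interior vertex of $E$. Thus $y_{r'}\notin P$, which forces $r'>r$. But then $P'$ visits $x_b=y_r$ twice, a contradiction. Hence $b=b'$. Now $y_r=y_{r'}$ gives $r=r'$, so $P=P'$ and $E=E'$.

The sum in the lemma is therefore at most $\frac{2d}{d-1}(\Delta/d)^2\le9$.
\end{proof}

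Summing over $u$ gives $\E_Q\tau^2\le18n$, so $\E_Q\tau\le5\sqrt n$. By \eqref{eq:khas},
\begin{equation}\label{eq:life}
\E_Qe^{\tau/(10\sqrt n)}\le2.
\end{equation}
The paths of a given length from $z$ have total weight at most $3/2$. So Cauchy--Schwarz gives
\begin{equation}\label{eq:bubble}
\sum_u\Big(\sum_{P:z\to u}d^{-|P|}\Big)^2\le9\sum_{P\text{ from }z}\frac{d^{-|P|}}{|P|+1}=O(\log n).
\end{equation}

\subsection{Predicting the walk}
Next we show that the distant future of the walk is rarely predictable. Put $r=\lceil2\log_2n\rceil$ and
\[
\pi_m(Q)=\max_u\PP_Q[X_t=u\text{ for some }t\in[m,2m)].
\]

\begin{lemma}\label{lem:predict}
For every integer $m\ge2r^2$ and every $Q$, we have $\E_Q\sum_t\pi_m(Q_t)=O(\log^4n)$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor m/(2r)\rfloor\ge r$ and $S(Q)=\sum_y\PP_Q[X_t=y\text{ for some }t\in[\ell,2\ell)]^2$. We first show that
\begin{equation}\label{eq:collide}
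\E_Q\sum_tS(Q_t)=O(\ell\log n).
\end{equation}
Let $\chi(Q)$ be the total weight of the oriented cycles that meet $Q$ exactly in its last vertex. Then $\chi(Q_t)$ is the conditional probability that the walk is killed by returning to $X_t$. These events are disjoint, so $\E_Q\sum_t\chi(Q_t)\le1$.

Now $S(Q)$ is the total weight of the pairs $(P,P')$ of continuations of $Q$ with lengths in $[\ell,2\ell)$ and a common endpoint. The pairs with $P=P'$ contribute at most $2^{1-\ell}\le2/n^2$. Otherwise $P$ and $P'$ separate after some number $j$ of steps, at a vertex $x$. Let $z$ be the first later vertex of $P'$ that lies on $P$. The two segments from $x$ to $z$ form a cycle of length at most $4\ell$, which meets the past only in $x$. What remains is a pair of paths from $z$ with a common endpoint. Each cycle offers at most $4\ell$ choices of $z$, so \eqref{eq:bubble} gives
\[
S(Q)\le\frac2{n^2}+O(\ell\log n)\sum_{j\ge0}d^{-j}\,\E_Q\chi(Q_j).
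\]
Summing along the walk proves \eqref{eq:collide}.

Let $u$ attain $\pi=\pi_m(Q)$, and suppose that $\pi>2^{-r}$. Let $0=t_0<\dots<t_r<m$ have independent increments, uniform on the integers in $[\ell,2\ell)$ and independent of the walk. Let $M_i$ be the probability of visiting $u$ during $[m,2m)$, conditioned on $t_0,\dots,t_i$ and the walk up to time $t_i$. This is a martingale with $M_0=\pi$. Moreover $M_i\le g(X_{t_i})$, where $g(y)$ is the total weight of the paths from $y$ to $u$ of length less than $2m$. Note that $\sum_yg(y)\le3m$.

Since $M_r\le1<2^r\pi$, there is always an $i<r$ with $M_{i+1}\le2M_i$. Therefore
\[
\pi\le\sum_{i<r}\E\big[M_{i+1};\,M_{i+1}\le2M_i\big]\le\sum_{i<r}\E\sqrt{2M_i\,g(X_{t_{i+1}})}\le\frac1\ell\sum_{i<r}\E\sqrt{6mM_i\,S(Q_{t_i})}.
\]
The last step applies Cauchy--Schwarz to the sum over the possible values of $X_{t_{i+1}}$. Using Cauchy--Schwarz again, with $\E M_i=\pi$, we obtain in all cases
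\[
\pi_m(Q)\le2^{-r}+\frac{6mr}{\ell^2}\sum_{i<r}\E_QS(Q_{t_i}).
\]
Sum this along the walk, and use \eqref{eq:collide} and $m\le4r\ell$.
\end{proof}

\subsection{Sparse layers}

\begin{definition}
A \emph{link} of $W\subseteq V(G)$ is a path between two distinct vertices of $W$ with no interior vertex in $W$. The set $W$ is \emph{$\rho$-sparse in $G$} if the links starting at any one vertex have total weight at most $\rho$.
\end{definition}

The next construction resembles the elimination of diagonally dominant sets in Laplacian solvers \cite{KLPSS}.

\begin{lemma}\label{lem:layers}
For fixed $\rho\in(0,1)$, one can find in polynomial time a partition $V(G)=W_1\cup\dots\cup W_J$ with $J=O_\rho(\log n)$, such that each $W_j$ is $\rho$-sparse in $G-(W_1\cup\dots\cup W_{j-1})$.
\end{lemma}

\begin{proof}
We choose the layers from last to first. Let $S$ be the set of unassigned vertices. For distinct $u,v\in S$, let $M(u,v)$ be the total weight of the non-backtracking walks from $u$ to $v$ of length at most $n$ with no interior vertex in $S$. This matrix is symmetric, has row sums at most $3/2$, and can be computed by dynamic programming.

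Color $S$ greedily with $q=\lceil3/\rho\rceil$ colors, giving each vertex a color that minimizes its $M$-weight to earlier vertices of that color. The weight from a vertex to its own color class is then at most $\rho/2$ on average, so it is at most $\rho$ for at least half of the vertices. Let $W$ be the largest color class among these vertices. Then $W$ is $\rho$-sparse in $G-(S\setminus W)$, and $|W|\ge|S|/(2q)$. Repeat with $S\setminus W$.
\end{proof}

For the rest of this section and in Section~\ref{sec:fool}, suppose that $\lam\le\beta\lam_c$ and that $W$ is $\rho$-sparse in $G$, with $\rho\le D^{-4}/12$. In particular $W$ is independent. Implicit constants do not depend on $\rho$. Define
\[
\pi(Q)=n^{-1/2}+\max_{u\in W}\PP_Q[\text{the walk }X_0,X_1,\dots\text{ visits }u],\qquad\pi(\rt)=1.
\]
Let $\kappa=\log^{-7}n$ and $\tilde\omega_Q=(1+\kappa\pi(Q))\,\omega_Q$, and define $\tilde\omega(Q,a)$ as the corresponding product. We write $\sum_{a:u}$ for a sum over the inputs labelled $u$ below the gate in question.

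\begin{lemma}\label{lem:weights}
There is a symmetric nonnegative matrix $A$ on $W$, with row sums $O(\sqrt\rho)$, such that the following hold in the tree of every induced subgraph $H$ and every $v\in W\cap V(H)$.
\begin{enumerate}
\item[(a)] For $u\ne v$, we have $\sum_{a:u}\omega(\rt,a)\le A(v,u)$. The sum of $\omega(\rt,Q)$ over the gates $Q$ of any given depth is $O(1)$.
\item[(b)] For every gate $Q$ and $u\in W$, we have $\sum_{a:u}\tilde\omega(Q,a)=O(\pi(Q))$. At the root this sum is $O(A(v,u)+\mathbf 1_{u=v}+1/n)$.
\item[(c)] For all $h,h'$, we have $|F_{H,v}(h)-F_{H,v}(h')|=O(\rho^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the number of visits of the walk to $W$. Sparsity gives $\PP_Q[\nu>j]\le\rho^j$, so $\E_Q\nu\le2$ and $\E_QD^{4\nu}=O(1)$. By \eqref{eq:life}, $\E_Q\beta^{4\tau}\le2$.

Let $B(v,u)=\sum_P(\beta/d)^{|P|}$, summed over the links from $v$ to $u$. This matrix is symmetric. By Cauchy--Schwarz, its row sums are at most $(\rho\cdot\frac32\sup_Q\E_Q\beta^{2\tau})^{1/2}\le\sqrt{3\rho}\le1/(2D)$. We take $A=D\sum_{j\ge1}(DB)^j$.

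Let $g(Q,u)=\sum_t\E_Q[\beta^tD^{\nu_t};X_t=u]$, where $\nu_t$ counts the visits to $W$ up to and including time $t$. The inputs labelled $u$ below a non-root gate $Q$ correspond to distinct continuations of $Q$ ending at $u$. Hence $\sum_{a:u}\omega(Q,a)\le g(Q,u)$. Cutting paths into links gives
\begin{equation}\label{eq:rootsum}
5\Delta\sum_{Q\text{ child gate of the root}}g(Q,u)\le A(v,u).
\end{equation}
This proves the first part of (a). The second follows from $\E_Q\beta^\tau D^\nu=O(1)$.

For (b), cut a continuation at its first visit to $W$, and cut the rest into links. The column sums of $\sum_{j\ge0}(DB)^j$ are at most $2$, so
\[
g(Q,u)\le2D\max_{u'\in W}\sum_t\beta^t\,\PP_Q[X_t=u'].
\]
Let $b=\lceil\sqrt n\rceil$. The terms with $t<b$ contribute $O(\pi(Q))$. By the Markov property at time $ib$, \eqref{eq:life}, and Lemma~\ref{lem:birthday}, the terms with $(i+1)b\le t<(i+2)b$ contribute at most $\beta^{(i+2)b}\cdot2e^{-i/10}\cdot9/b$. The sum of these bounds over $i\ge0$ is $O(n^{-1/2})$. Thus $g(Q,u)=O(\pi(Q))$.

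Next let $\Sigma=\sum_t\pi(Q_t)$. In the definition of $\pi$, separate the visits made within $2r^2$ steps, and divide the later times into dyadic ranges. Lemma~\ref{lem:predict} gives
\[
\E_Q\Sigma\le n^{-1/2}\E_Q\tau+2r^2\,\E_Q\nu+O(\log^5n)=O(\log^5n).
\]
By \eqref{eq:khas}, $\E_Qe^{4\kappa\Sigma}\le2$ and $\PP_Q[\kappa\Sigma>1]\le e^{-c\log^2n}$. So for a non-root gate, H\"older's inequality gives
\[
\sum_{a:u}\tilde\omega(Q,a)\le e\,g(Q,u)+\E_Q\big[\beta^\tau D^\nu e^{\kappa\Sigma};\,\kappa\Sigma>1\big]\le e\,g(Q,u)+1/n.
\]
Together with \eqref{eq:rootsum}, this proves (b).

For (c), let $\mc Q$ be the set of gates that have a child gate ending in $W$, while no proper ancestor does. Since $W$ is independent, $\mc Q$ does not contain the root. Its members end outside $W$, so their values lie in $[0,2]$. The function $F_{H,v}$ depends on $h$ only through these values. Iterating \eqref{eq:lip}, we find
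\[
|F_{H,v}(h)-F_{H,v}(h')|^2\le4\sum_{Q\in\mc Q}\omega(\rt,Q)=O\Big(\sum_uB(v,u)\Big)=O(\sqrt\rho).\qedhere
\]
\end{proof}

Iterating \eqref{eq:lip} down to the inputs and using (a), we also get
\begin{equation}\label{eq:Flip}
|F_{H,v}(h)-F_{H,v}(h')|^2\le\sum_uA(v,u)(h_u-h'_u)^2.
\end{equation}

\section{Proof of the derandomization theorem}\label{sec:fool}

Fix an induced subgraph $H$ and a vertex $u\in W\cap V(H)$, and put $W'=W\cap V(H-u)$. For $h\in\R^{W'}$ and $v\in W'$, abbreviate
\[
F=F_{H,u},\qquad p_v=p_{H-u,v},\qquad\psi_v=\psi_{H-u,v}.
\]
Given a starting point $h^0$, a step size $\theta>0$, and noise $\xi=(\xi^0,\dots,\xi^{N-1})$ with $\xi^i\in\R^{W'}$, the discretized localization process is
\begin{equation}\label{eq:euler}
h^{i+1}_v=h^i_v+\theta\big(p_v(h^i)-\tfrac12\big)+\sqrt\theta\,\xi^i_v,\qquad0\le i<N.
\end{equation}
Its duration is $s=N\theta$, and the noise has $M=N|W'|$ coordinates.

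\begin{theorem}\label{thm:fool}
Let $q\ge2$ be an integer and let $s\le c/(q^2\log^8n)$, with $c$ sufficiently small. Let $\mc D$ be a $2q^2$-wise independent distribution on $\{\pm1\}^M$. Then for every $h^0$, every $i\le N$, and $\Phi$ equal to $F$ or to some $\psi_v$,
\[
\big|\E_{\xi\sim\mc D}\Phi(h^i)-\E_{\xi\textup{ uniform}}\Phi(h^i)\big|=O(n2^{-q}).
\]
\end{theorem}

By a \emph{node} we mean a gate or input in the tree of $F(h^i)$, $p_v(h^i)$, or $\psi_v(h^i)$, for some $i$ and $v$. The value of each node is a real-analytic function of $\xi\in\R^M$. Put $\gamma=\sqrt s\log^4n$, so that $q\gamma$ is at most a small constant.

\subsection{Taylor coefficients}

\begin{lemma}\label{lem:taylor}
Let $y$ be the value of a node, and let $\sum_\alpha c_\alpha x^\alpha$ be the Taylor series of $x\mapsto y(\xi+x)$ at any $\xi\in\R^M$. Then for every $j\ge1$,
\[
\sum_{|\alpha|=j}c_\alpha^2\,\frac{\alpha!}{j!}\le\gamma^{2j}.
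\]
\end{lemma}

\begin{proof}
We work in a truncation of the Drury--Arveson space \cite{Arv}. Let $\mc H$ be the space of complex polynomials in $x_1,\dots,x_M$ of degree at most $j$, where distinct monomials are orthogonal and $\|x^\alpha\|^2=\alpha!/|\alpha|!$. A power series acts on $\mc H$ by multiplying and then discarding the terms of degree above $j$. These operators commute. For a series, or a matrix of series, $\|\cdot\|$ denotes the operator norm.

Regard each node as the series $y(\xi+x/\gamma)$ in $x$, and write $y(0)$ for its constant term. It suffices to prove $\|y-y(0)\|\le1$, since applying this operator to $1\in\mc H$ gives the lemma. We need two facts.

First, if $\nabla y$ is the column of partial derivatives of a series $y$, then
\begin{equation}\label{eq:poincare}
\|y-y(0)\|\le\|\nabla y\|.
\end{equation}
To see this, let $L_l$ be multiplication by $x_l$. Then $L_l^*x^\alpha=(\alpha_l/|\alpha|)x^{\alpha-e_l}$ for $\alpha\neq0$, so $\sum_lL_lL_l^*$ is a projection and the row $(L_1,\dots,L_M)$ has norm at most $1$. For $|\zeta|=1$, the substitution $x\mapsto\zeta x$ is conjugation by a unitary. The maximum principle therefore gives $\|(\nabla y)(tx)\|\le\|\nabla y\|$ for $0\le t\le1$. Now use $y-y(0)=\int_0^1\sum_lx_l(\partial_ly)(tx)\,dt$.

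Second, suppose that the children $y_l$ of a gate $Q$ satisfy $\|y_l-y_l(0)\|\le\eps$, with $\eps$ small. Write $b=\nabla f_Q$. Then for all $z\in\mc H$,
\begin{equation}\label{eq:opgate}
\sum_l\|b_l(y)z\|^2\le(1+C\eps^2)\,\omega_Q\|z\|^2.
\end{equation}
To see this, let $\|z\|=1$ and $t_l=\Re\langle(y_l-y_l(0))z,z\rangle$. By Lemma~\ref{lem:gate}, we may expand $b(y)$ to first order with an error of norm $O(\eps^2)$. The left side of \eqref{eq:opgate} is then
\[
|b(y(0))|^2+2\sum_{l,l'}b_l(y(0))\,\partial_{l'}b_l(y(0))\,t_{l'}+O(\eps^2)=|b(y(0)+t)|^2+O(\eps^2).
\]
The point $y(0)+t$ is real, so this is at most $\omega_Q+O(\eps^2)$.

Put $s_0=s/\gamma^2=\log^{-8}n$, and let $\mc J^i=(\partial h^i_w/\partial x_l)_{l,w}$. We prove by induction on $i$ that $\|\mc J^i\|\le2\sqrt{s_0}$. Assume this bound at time $i$. By \eqref{eq:poincare}, each input at time $i$ is within $2\sqrt{s_0}$ of its constant term. We claim that each gate at time $i$ satisfies
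\begin{equation}\label{eq:nodebound}
\|y_Q-y_Q(0)\|^2\le4C_1s_0\,\pi(Q),
\end{equation}
where $C_1$ is the constant in the first part of Lemma~\ref{lem:weights}(b).

Suppose that \eqref{eq:nodebound} holds strictly below $Q$. A child gate of $Q'$ has $\pi$-value at most $d\pi(Q')$, and $\pi(Q')\ge1$ if $Q'$ has an input as a child. So \eqref{eq:opgate} applies to every gate $Q'$ at or below $Q$, with $\eps^2=O(s_0\pi(Q'))$. As $s_0=o(\kappa)$, its right side is at most $\tilde\omega_{Q'}\|z\|^2$. For an input $a$ below $Q$, let $T_a$ be the product of the partial derivatives along the route from $Q$ to $a$. Iterating \eqref{eq:opgate} gives
\begin{equation}\label{eq:routes}
\sum_a\frac{\|T_az\|^2}{\tilde\omega(Q,a)}\le\|z\|^2.
\end{equation}
Since $\partial y_Q/\partial h_w=\sum_{a:w}T_a$, Cauchy--Schwarz yields
\[
\sum_w\Big\|\frac{\partial y_Q}{\partial h_w}z\Big\|^2\le\Big(\max_w\sum_{a:w}\tilde\omega(Q,a)\Big)\|z\|^2\le C_1\pi(Q)\|z\|^2.
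\]
The column $\nabla y_Q$ is $\mc J^i$ times the column $(\partial y_Q/\partial h_w)_w$. So \eqref{eq:poincare} gives \eqref{eq:nodebound}.

Now let $\mc M^i=((\partial p_v/\partial h_w)(h^i))_{w,v}$, and let $\rt_v$ be the root of the tree of $p_v$. Apply \eqref{eq:routes} at each of these roots, and use Cauchy--Schwarz over the inputs labelled $w$ in all of the trees at once. By Lemma~\ref{lem:weights}(b) and the symmetry of $A$,
\[
\|\mc M^i\|^2\le\max_w\sum_v\sum_{a:w}\tilde\omega(\rt_v,a)=O(1).
\]
Finally, by \eqref{eq:euler}, $\mc J^{i+1}$ is the sum of $\theta\sum_{i'\le i}\mc J^{i'}\mc M^{i'}$ and a constant matrix of norm $\sqrt{(i+1)\theta}/\gamma\le\sqrt{s_0}$. Hence $\|\mc J^{i+1}\|\le\sqrt{s_0}+O(s\sqrt{s_0})\le2\sqrt{s_0}$. This completes the induction, which starts from $\mc J^0=0$. Every node now satisfies $\|y-y(0)\|=O(\sqrt{s_0})$, which is at most $1$.
\end{proof}

\subsection{Finishing the proof}

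\begin{proof}[Proof of Theorem~\ref{thm:fool}]
Norms and expectations refer to the uniform distribution on $\{\pm1\}^M$ unless marked with $\mc D$. We first bound the Fourier tails of a node $y$. Fix $1\le j\le q$ and $\xi\in\{\pm1\}^M$. For $T\subseteq[M]$ with $|T|=j$, let
\[
\partial_Ty(\xi)=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\,y(\xi^S),
\]
where $\xi^S$ is $\xi$ with the coordinates in $S$ flipped. By Lemma~\ref{lem:taylor} and Cauchy--Schwarz, the degree $l$ part of the Taylor series at $\xi$ is at most $(\gamma|x|_2)^l$ in absolute value. As $2\sqrt j\gamma\le1/2$, the series converges along the segment from $\xi$ to $\xi^S$, and by analyticity its sum is $y$. Therefore $\partial_Ty(\xi)=\sum_{\operatorname{supp}\alpha=T}c_\alpha(-2\xi)^\alpha$. Applying Cauchy--Schwarz in each degree,
\[
\Big(\sum_{|T|=j}\partial_Ty(\xi)^2\Big)^{1/2}\le\sum_{l\ge j}(2\sqrt j\gamma)^l\le2(2\sqrt j\gamma)^j.
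\]
Also $\E(\partial_Ty)^2=4^j\sum_{S\supseteq T}\hat y(S)^2$. So the part of $y$ of Fourier degree at least $j$ has $L^2$ norm at most $2(\sqrt j\gamma)^j$.

Let $\bar y$ be the part of $y$ of Fourier degree less than $q$. Bonami's inequality \cite[Theorem~9.21]{OD} states that $\|g\|_{2q}\le(2q-1)^{j/2}\|g\|_2$ when $g$ has degree at most $j$. Applying it to each degree separately, we obtain
\begin{equation}\label{eq:tails}
\|y-\bar y\|_2\le2(\sqrt q\gamma)^q,\qquad\|\bar y-\E y\|_{2q}\le Cq\gamma.
\end{equation}

Next we show that the polynomials $\bar y$ nearly satisfy the recursion under $\mc D$. Consider a gate $y=f(y_1,y_2,\dots)$ and its residual $e=\bar y-f(\bar y_1,\bar y_2,\dots)$. By \eqref{eq:lip} and \eqref{eq:tails}, $\|e\|_2\le(Cq\gamma)^q$. Let $e'$ be obtained from $e$ by replacing $f$ with its Taylor polynomial of degree $q-1$ at $(\E y_l)_l$. By Lemma~\ref{lem:gate}, we have pointwise
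\[
(e-e')^2\le C^{2q}\sum_l(\bar y_l-\E y_l)^{2q}.
\]
Both the right side and $(e')^2$ are polynomials of degree at most $2q^2$, so their expectations are the same under $\mc D$ as under the uniform distribution. Using \eqref{eq:tails}, we conclude that $\|e\|_{L^2(\mc D)}\le(Cq\gamma)^q\le2^{-q}$.

It remains to propagate these errors. Put $\mathrm{err}(y)=\|y-\bar y\|_{L^2(\mc D)}$. By \eqref{eq:lip}, each gate satisfies
\[
\mathrm{err}(y_Q)\le2^{-q}+\Big(\omega_Q\sum_l\mathrm{err}(y_l)^2\Big)^{1/2}.
\]
Unroll this one depth at a time, using Minkowski's inequality. The root of any tree at time $i$ then has error at most
\[
\Big(\sum_{a\text{ input}}\omega(\rt,a)\,\mathrm{err}(y_a)^2\Big)^{1/2}+2^{-q}\sum_{t<n}\Big(\sum_{Q\text{ of depth }t}\omega(\rt,Q)\Big)^{1/2}\le C\eps_i+Cn2^{-q},
\]
where $\eps_i=\max_v\mathrm{err}(h_v^i)$ and we used Lemma~\ref{lem:weights}(a). The relation \eqref{eq:euler} is linear in $h^i_v$, $p_v(h^i)$ and $\xi^i_v$, so their low-degree parts satisfy it exactly. Hence $\eps_0=0$ and $\eps_{i+1}\le(1+C\theta)\eps_i+C\theta n2^{-q}$. It follows that every root $y$ has $\mathrm{err}(y)=O(n2^{-q})$. Since $\E_{\mc D}\bar y=\E y$, this proves the theorem.
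\end{proof}

\section{Deterministic algorithms}\label{sec:alg}

\subsection{The partition function}
Suppose that $\lam_c/2\le\lam\le\beta\lam_c$. We first treat a single layer $W$, which is $\rho$-sparse in the current graph. Here $\rho=\rho(\Delta)$ is a sufficiently small constant. We keep the notation of Section~\ref{sec:fool}.

For $\sigma\subseteq W'$, let $F[\sigma]$ be the probability that no neighbor of $u$ is occupied in the model on $H-u$, given that $I\cap W'=\sigma$. Writing $\Gamma(\cdot)$ for neighborhoods,
\begin{equation}\label{eq:oracle}
F[\sigma]=\frac{Z_{H_\sigma-\Gamma(u)}(\lam)}{Z_{H_\sigma}(\lam)},\qquad H_\sigma=H-W-\Gamma(\sigma).
\end{equation}
These partition functions involve no vertex of $W$.

\begin{lemma}\label{lem:layer}
Let $0<\eta\le1/n$ and $\Lambda=\log(n/\eta)$. Suppose that an oracle returns $F[\sigma]$ to within $\eta$, for all $H,u,\sigma$. Then $F_{H,u}(0)$ can be computed deterministically to within $7\eta$ in $\exp(O(\Lambda^{15}))$ time and oracle calls.
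\end{lemma}

\begin{proof}
We start with some properties of the process. Since $W$ is independent, $(1+\lam)^{-\Delta}\le F_{H,v}\le1$ for all $v\in W\cap V(H)$. Hence $\psi_v^2\asymp e^{-|h_v|}$. By \eqref{eq:Flip}, $p_v$ and $\log\psi_v$ are $O(1)$-Lipschitz with respect to $\|\cdot\|_\infty$.

Let $\mc L=\sum_v\big(\frac12\partial_v^2+(p_v-\frac12)\partial_v\big)$. Let $\Theta(h)=\sum_\sigma\PP[I\cap W'=\sigma]\exp\langle h,\mathbf 1_\sigma-\frac12\mathbf 1\rangle$, where the probability refers to $H-u$ with zero fields. Then $\partial_v\log\Theta=p_v-\frac12$. Each of $\Theta$, $F\Theta$ and $p_w\Theta$ is a linear combination of these exponentials, so $\partial_v^2$ acts on it as multiplication by $1/4$. It follows that $\mc LF=\mc Lp_w=0$. Since $\partial_vp_v=\psi_v^2$, we also have
\[
\mc L\psi_v=-\frac{|\nabla p_v|^2}{8\psi_v^3}\le-\frac{\psi_v}8.
\]
The partial derivatives of $F$ and $p_v$ of orders one to three are cumulants of bounded random variables, so they are $O(1)$. The same bound holds for $\psi_v$, since $F_{H-u,v}$ is bounded below. Thus, with uniform signs as noise, one step of \eqref{eq:euler} changes the expectation of $\Phi\in\{F,\psi_v\}$ by $\theta\,\E\mc L\Phi+O(n^3\theta^{3/2})$.

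Choose integers $q$ and $T$ that are large multiples of $\Lambda$. Choose powers of $4$ with $s\asymp q^{-2}\log^{-8}n$, as in Theorem~\ref{thm:fool}, and $\theta\asymp(\eta/n)^C$. We may arrange that $Ts\le1$ and that, with $\zeta=(\eta/n)^2s^3$ and $\xi\sim\mc D$,
\begin{equation}\label{eq:block}
|\E F(h^N)-F(h^0)|\le\zeta,\qquad\E\psi_v(h^i)\le e^{-i\theta/8}\psi_v(h^0)+\zeta\quad(i\le N).
\end{equation}
We take $\mc D$ to be a standard sample space \cite{ABI}, with seed length $O(q^2\log M)=O(\Lambda^3)$. We call these $N$ steps a \emph{block}.

The drift $p_v$ is itself unknown, so we iterate. We define procedures $\mc A_r(H,u,h)$ that approximate $F_{H,u}(h)$, for all $H,u,h$, to within
\[
e_r=C2^{-r}\rho^{1/4}+6\eta.
\]
Their outputs are clipped to $[(1+\lam)^{-\Delta},1]$. The procedure $\mc A_0$ returns the oracle's value for $F[\emptyset]$. This is the limit of $F(h)$ as all fields tend to $-\infty$, so the error bound for $\mc A_0$ follows from Lemma~\ref{lem:weights}(c). The procedure $\mc A_{r+1}(H,u,h)$ is as follows.
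\begin{itemize}
\item Starting from $h$, run \eqref{eq:euler} for $T/s$ blocks, with an independent seed for each block. Whenever $p_v$ is needed at a point $h'$, use instead the value $\tilde p_v(h')$ obtained by substituting $\mc A_r(H-u,v,h')$ for $F_{H-u,v}(h')$ and rounding to a multiple of $\theta$.
\item At the final point $h'$, query the oracle for $F[\sigma]$, where $\sigma=\{v:h'_v>0\}$.
\item Return the average of the answers over all choices of the seeds.
\end{itemize}

To bound the error, note that $|\tilde p_v-p_v|\le Ce_r(\psi_v^2+s)$. Consider one block. Let $h^i$ and $\tilde h^i$ be the processes with drifts $p$ and $\tilde p$, run from the same point $h^0$ with the same noise. Gronwall's inequality gives $\|h^i-\tilde h^i\|_\infty\le Cse_r$. Substituting this back into \eqref{eq:euler},
\[
|h^N_v-\tilde h^N_v|\le Ce_r\,\theta\sum_{i<N}\big(\psi_v(h^i)^2+s\big).
\]
By Cauchy--Schwarz, $\psi_v^4\le\psi_v$, and \eqref{eq:block},
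\begin{equation}\label{eq:drift}
\E|h^N_v-\tilde h^N_v|^2\le Ce_r^2s^2\big(\psi_v(h^0)+s^2\big).
\end{equation}
Moreover, since $e_r$ is small,
\[
\E\psi_v(\tilde h^N)\le(1+Cse_r)\big(e^{-s/8}\psi_v(h^0)+\zeta\big)\le e^{-s/16}\psi_v(h^0)+2\zeta.
\]
So at each time $t$ that is a multiple of $s$, the simulated process has $\E\psi_v\le e^{-t/16}+C\zeta/s$.

By \eqref{eq:block}, \eqref{eq:Flip}, \eqref{eq:drift} and Jensen's inequality, the block starting at time $t$ changes $\E F$ by at most
\[
\zeta+C\rho^{1/4}e_rs\,(e^{-t/32}+s).
\]
The sum over all blocks is at most $\eta+e_r/2$, when $\rho$ is small. At the final point, $|F(h')-F[\sigma]|$ is at most the probability that $I\cap W'\ne\sigma$ under the fields $h'$. This is $O(\sum_v\psi_v(h')^2)$, whose expectation is at most $\eta$. Including the oracle's error, $\mc A_{r+1}$ has error at most $e_r/2+3\eta=e_{r+1}$.

We output $\mc A_r(H,u,0)$ for some $r=O(\Lambda)$ with $e_r\le7\eta$. There are $T/s=O(\Lambda^{11})$ blocks, so each procedure makes $\exp(O(\Lambda^{14}))$ recursive calls. All fields are dyadic numbers with $O(\Lambda)$ bits. The total cost is $\exp(O(\Lambda^{15}))$.
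\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By Theorem~\ref{thm:known}(a), we may assume $\lam\ge\lam_c/2$. Take the layers of Lemma~\ref{lem:layers}, and let $G_j=G-(W_1\cup\dots\cup W_{j-1})$ and $\eta_j=\eps(Cn)^{-j}$. By downward induction on $j$, we approximate $\log Z_H(\lam)$ to within $\eta_j$ for any given induced subgraph $H$ of $G_j$. The graph $G_{J+1}$ is empty.

Let $u_1,u_2,\dots$ be the vertices of $W_j\cap V(H)$. Then
\[
Z_H(\lam)=Z_{H-W_j}(\lam)\prod_i\big(1+\lam F_{H-u_1-\dots-u_{i-1},u_i}(0)\big).
\]
The first factor is an instance at level $j+1$. By \eqref{eq:oracle}, level $j+1$ also provides the oracle of Lemma~\ref{lem:layer} for $W_j$ in $G_j$, with error $O(\eta_{j+1})$. So we obtain $\log Z_H(\lam)$ to within $O(n\eta_{j+1})$, which is at most $\eta_j$ for large $C$.

There are $O(\log n)$ levels, and $\Lambda=O(\log^2(n/\eps))$ at each of them. The running time is therefore $\exp(O(\log^{31}(n/\eps)))$.
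\end{proof}

\subsection{Independent sets of a given size}
Let $G_0$ be the union of the components of $G$ other than copies of $K_{\Delta+1}$, and let $m=|V(G_0)|$. If $m=0$ then $i_k(G)$ has a closed form, so assume $m\ge1$. Each clique contributes the factor $1+(\Delta+1)\lam$ to $Z_G(\lam)$. Thus Theorem~\ref{thm:Z} approximates $Z_G(\lam)$ for all $\lam\le(1+1/(100\sqrt m))\lam_c$.

\begin{lemma}\label{lem:fugacity}
Let $\alpha_cn/2\le k\le\alpha_cn+cn^{2/3}$, with $c$ sufficiently small, and define $\lam_*$ by $\E_{\lam_*}Y=k$. One can compute a number $\lam_+\le(1+1/(100\sqrt m))\lam_c$ such that
\[
\alpha_c/2\le\lam_*\le(1-\Omega(n^{-1/3}))\lam_+,\qquad\var_\lam Y=O(n)\quad\text{for all }\lam\le\lam_+.
\]
\end{lemma}

\begin{proof}
We first bound the mean. Let $Y_v$ be the number of occupied vertices in the closed neighborhood of $v$. Then $\PP[v\in I]/\lam=\PP[Y_v=0]=1-\E Y_v+\E(Y_v-1)_+$. Summing over $v$ gives
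\[
(\Delta+1+1/\lam)\,\E_\lam Y=n+\sum_v\Big((\Delta-\deg v)\,\PP[v\in I]+\E(Y_v-1)_+\Big).
\]
Every vertex of $G_0$ has degree less than $\Delta$ or has two non-adjacent neighbors, so its summand is $\Omega(1)$ when $\lam\asymp1$. Hence there is $c_1>0$ such that
\begin{equation}\label{eq:mean}
\E_\lam Y\ge\frac{\lam n}{1+(\Delta+1)\lam}+c_1m\qquad(\lam_c/2\le\lam\le2\lam_c).
\end{equation}

Next we bound the variance. The cliques contribute $O(n)$, and $G_0$ contributes $\sum_v\partial p_{G_0,v}/\partial\log\lam$. Use the tree with $W=\emptyset$. Each gate has $|\partial f_Q/\partial\log\lam|\le1$. By the chain rule and Lemma~\ref{lem:gate}, the gates of depth $t$ contribute at most $(\sum_Q\omega(\rt,Q))^{1/2}$ to $\partial p_{G_0,v}/\partial\log\lam$, where the sum is over those gates. By \eqref{eq:life} applied to $G_0$, this is $O(\beta_\lam^{t/2}e^{-t/(20\sqrt m)})$. Summing over $t$, we find that $G_0$ contributes $O(m^{3/2})$ when $\lam\le(1+1/(100\sqrt m))\lam_c$, and $O(m/\delta)$ when $\lam\le(1-\delta)\lam_c$.

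If $m\le n^{2/3}$, take $\lam_+=(1+n^{-1/3}/100)\lam_c$ and $\lam_-=(1+n^{-1/3}/200)\lam_c$. Otherwise take $\lam_+=(1-c_2m/n)\lam_c$ and $\lam_-=(1-2c_2m/n)\lam_c$, with $c_2$ small compared to $c_1$. In both cases the variance is $O(n)$ for $\lam\le\lam_+$, and \eqref{eq:mean} gives $\E_{\lam_-}Y\ge\alpha_cn+\Omega(n^{2/3})\ge k$. Thus $\lam_*\le\lam_-$. Finally, $\lam_*\ge k/n$ because $\E_\lam Y\le\lam n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Theorem~\ref{thm:known}(a), we may assume $k\ge\alpha_cn/2$. Put $\Lambda=\log(n/\eps)$. We may assume $\Lambda\le n^{1/4}$, since otherwise enumeration is fast enough.

We first show that $\PP_{\lam_*}[Y=k]=\Omega(n^{-1/2})$. Fix an independent set $S$ of size at least $n/(\Delta+1)$. Given $I\setminus S$, the variable $|I\cap S|$ is binomial, with one trial for each vertex of $S$ that has no occupied neighbor. The number of trials has mean $\Omega(n)$, so it is $\Omega(n)$ with probability $\Omega(1)$. The conditional mean $\E[Y\mid I\setminus S]$ has mean $k$ and variance $O(n)$. By Chebyshev's inequality, with probability $\Omega(1)$ there are $\Omega(n)$ trials and the conditional mean is also within $O(\sqrt n)$ of $k$. The de Moivre--Laplace theorem now gives the claim.

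Let $g(x)=\log Z_G(e^x)-kx$, so that $\PP_{e^x}[Y=k]=i_k(G)e^{-g(x)}$. On the interval $\mc I=[\log(\alpha_c/4),\log\lam_+]$ we can approximate $g$ by Theorem~\ref{thm:Z}. By Lemma~\ref{lem:fugacity} and Theorem~\ref{thm:known}(b), we have $g''\asymp n$ on $\mc I$. The minimum of $g$ is at $x_*=\log\lam_*$. Searching a grid of spacing $1/n$, we find $x_0\in\mc I$ with $g(x_0)\le g(x_*)+O(1)$. Then $|x_0-x_*|=O(n^{-1/2})$. At fugacity $e^{x_0}$, which we use from now on, we still have $\PP[Y=k]=\Omega(n^{-1/2})$. So it suffices to find $\PP[Y=k]$ to within $O(\eps/n)$.

Let $\phi(z)=\E e^{z(Y-k)}$, and let $t_0=C\sqrt{\Lambda/n}$ with $C$ large. Fourier inversion and Theorem~\ref{thm:known}(b) give
\begin{equation}\label{eq:inversion}
\PP[Y=k]=\frac1{2\pi}\int_{-t_0}^{t_0}\phi(it)\,dt+O(\eps/n).
\end{equation}
Since $t_0=o(n^{-1/3})$, the interval $[x_0-10t_0,x_0+10t_0]$ lies in $\mc I$. For real $x$ we have $\phi(x)=e^{g(x_0+x)-g(x_0)}$. Hence $|\phi(z)|\le\phi(\Re z)\le e^{O(\Lambda)}$ for $|z|\le10t_0$.

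Interpolate $\phi$ at $j+1$ equally spaced points of $[-t_0,t_0]$. By Hermite's formula, the error on the disk $|z|\le t_0$ is at most $(2/9)^je^{O(\Lambda)}$. By Lagrange's formula, errors in the sampled values are amplified on this disk by at most $(2j)^j/j!\le(2e)^j$. So take $j=O(\Lambda)$ large enough, and use Theorem~\ref{thm:Z} to compute the sampled values to accuracy $e^{-O(\Lambda)}$. This gives a polynomial within $\eps/n$ of $\phi$ on the disk. Integrating it in \eqref{eq:inversion} completes the algorithm.
\end{proof}

\section{Hardness}\label{sec:hard}

We use the following special case of a result of Ju, Liu, and Yin.

\begin{theorem}[{\cite[Theorem~1.6 and Corollary~1.8]{JLY}}]\label{thm:jly}
Fix $\Delta\ge3$ and a rational $0<\xi\le1/6$. Consider approximating $Z_H(\lam)$ with relative error $1/10$, where $H$ is a $\Delta$-regular graph on $m$ vertices and $\lam=(1+1/\lceil m^{1/2-\xi}\rceil)\lam_c$. There is no randomized polynomial-time algorithm for this unless $\mathrm{NP}=\mathrm{RP}$. For $0<\gamma<1$, a randomized algorithm with running time $\mathrm{poly}(m)\exp(O(m^{2\xi\gamma}))$ yields a randomized algorithm for SAT on inputs of length $s$ with running time $\exp(s^\gamma\log^{O(1)}s)$.
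\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We pad with cliques, in the spirit of \cite{DP}. By decreasing $\xi$, we may assume that it is rational and at most $1/6$. Given $H$ and $\lam$ as in Theorem~\ref{thm:jly}, let $G$ be the disjoint union of $H$ and $q=\lceil m^{3/2}\rceil$ copies of $K_{\Delta+1}$. Then $n\asymp m^{3/2}$.

In the hard-core model on $G$ at fugacity $\lam$, the graph $H$ contributes at most $m=O(n^{2/3})$ to $Y$. The cliques contribute a binomial random variable with mean at most
\[
\frac{\lam n}{1+(\Delta+1)\lam}=\alpha_cn+O(n^{2/3+2\xi/3}).
\]
By Chebyshev's inequality, $Y\le K:=\alpha_cn+n^{2/3+\xi}$ with probability $1-o(1)$. Therefore
\[
Z_H(\lam)=(1+o(1))\,(1+(\Delta+1)\lam)^{-q}\sum_{k\le K}i_k(G)\lam^k.
\]
Suppose we can find $1/100$-relative approximations to these coefficients. After amplifying the success probability by taking medians, we obtain $Z_H(\lam)$ with relative error $1/10$. The reduction takes polynomial time, so both assertions follow from Theorem~\ref{thm:jly}.
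\end{proof}

\end{document}
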